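\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\Cs{\mathscr{C}}
\newcommand\Fs{\mathscr{F}}
\newcommand\Is{\mathscr{I}}
\newcommand\Ls{\mathscr{L}}
\newcommand\Os{\mathscr{O}}
\newcommand\Rs{\mathscr{R}}
\newcommand\Ss{\mathscr{S}}
\newcommand\Id{\mathrm{Id}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\di{\partial}

\begin{document}

\title[Legendrian immersions of Stein manifolds]{The Oka principle for holomorphic Legendrian immersions of Stein manifolds in $\C^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected Stein manifold of dimension $m\le n$. We prove that the space of holomorphic Legendrian immersions $X\to\C^{2n+1}$ is homotopy equivalent to the space of continuous isotropic vector bundle monomorphisms $TX\to X\times\C^{2n}$. No finiteness condition is imposed on $X$. Every path component contains a proper Legendrian embedding. It follows that $X$ has a proper Legendrian embedding in $\C^{2n+1}$ whenever $n\ge[5m/4]$, and this bound is optimal.
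\end{abstract}

\keywords{Stein manifold, Legendrian immersion, Oka principle, proper embedding}
\subjclass[2020]{53D10, 32E30, 32H02, 32Q28, 57R17}
\maketitle

\section{Introduction}

The theorem of Gromov and Lees \cite{Gromov1986,Lees} reduces the classification of smooth Lagrangian and Legendrian immersions to a problem about vector bundles. In complex analysis, reductions of this kind are known as Oka principles, and their natural domains are Stein manifolds; see \cite{Fbook}. In this paper we prove a holomorphic Gromov--Lees theorem for maps from Stein manifolds to Euclidean spaces.

We first define the spaces to be compared, all of which carry the compact-open topology. On $\C^{2n+1}$, with coordinates $x,y\in\C^n$ and $z\in\C$, let
\[
 \alpha=dz+x\,dy=dz+\sum_{j=1}^n x_j\,dy_j,\qquad \omega=d\alpha=\sum_{j=1}^n dx_j\wedge dy_j .
\]
Throughout, $X$ is a connected Stein manifold of dimension $m$, with $1\le m\le n$. A holomorphic map $f\colon X\to\C^{2n+1}$ is \emph{Legendrian} if $f^*\alpha=0$; as in \cite{AFL,FL}, we use this word also when $m<n$. We denote by
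\begin{itemize}
\item $\Ls(X,\C^{2n+1})$ the space of holomorphic Legendrian immersions;
\item $\Is(X,\C^{2n})$ the space of holomorphic immersions $\sigma=(x,y)$ with $\sigma^*\omega=0$;
\item $\Is_*(X,\C^{2n})$ its closed subspace on which the closed form $x\,dy$ is exact;
\item $\Fs(X,\C^{2n})$ the space of continuous complex vector bundle monomorphisms $TX\to X\times\C^{2n}$ with $\omega$-isotropic image.
\end{itemize}
Forgetting $z$, including, and differentiating give maps
\begin{equation}\label{eq:maps}
 \Ls(X,\C^{2n+1})\longrightarrow\Is_*(X,\C^{2n})\hookrightarrow\Is(X,\C^{2n})\longrightarrow\Fs(X,\C^{2n}).
\end{equation}
The first is a homotopy equivalence, because $z$ is recovered from $(x,y)$ by integration, up to a constant.

If $m=1$, then $X$ is an open Riemann surface and the condition $\sigma^*\omega=0$ is vacuous. In this case Forstneri\v c and L\'arusson \cite[Theorem 1.1 and Corollary 1.2]{FL} showed that the maps \eqref{eq:maps} are weak homotopy equivalences, and homotopy equivalences if $X$ has finite topological type. Our main result removes both the restriction on the dimension and the restriction on the topology.

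\begin{theorem}\label{th:main}
For every connected Stein manifold $X$ of dimension $m\le n$, all the maps \eqref{eq:maps} are homotopy equivalences. Moreover, $\Is_*(X,\C^{2n})$ is a strong deformation retract of $\Is(X,\C^{2n})$.
\end{theorem}

This follows from Theorem \ref{th:parametric}, an Oka principle with approximation for arbitrary metrizable parameter spaces. The tangent bundle of an open Riemann surface is trivial, so we obtain the following.

\begin{corollary}
For every connected open Riemann surface $X$, of finite or infinite topological type, $\Ls(X,\C^{2n+1})$ is homotopy equivalent to the space of continuous maps $X\to S^{4n-1}$.
\end{corollary}

Alarc\'on, Forstneri\v c and L\'opez \cite[Theorem 1.1]{AFL} proved that every open Riemann surface has a proper Legendrian embedding in $\C^3$. At the end of their introduction they asked whether a Stein manifold of dimension $n>1$ admits a proper Legendrian map, immersion, or embedding in $\C^{2n+1}$. Our second theorem, combined with the first, answers all three questions.

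\begin{theorem}\label{th:proper}
Every $f\in\Ls(X,\C^{2n+1})$ can be approximated uniformly on compact sets by proper holomorphic Legendrian embeddings in the path component of $f$.
\end{theorem}

\begin{corollary}\label{cor:existence}
Let $X$ be a connected Stein manifold of dimension $m\le n$.
\begin{enumerate}
\item[(a)] $X$ has a proper injective holomorphic Legendrian map to $\C^{2n+1}$.
\item[(b)] $X$ has a proper holomorphic Legendrian embedding in $\C^{2n+1}$ if and only if $\Fs(X,\C^{2n})\ne\varnothing$. For $m=n$, this means that $TX\oplus T^*X$ is topologically trivial as a complex symplectic vector bundle.
\item[(c)] If $n\ge[5m/4]$, in particular if $m\le3$, then such an embedding exists, and $\Ls(X,\C^{2n+1})$ is $(4n-5m+2)$-connected.
\item[(d)] If $n<[5m/4]$, then some Stein manifold of dimension $m$ has no holomorphic Legendrian immersion in $\C^{2n+1}$.
\end{enumerate}
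\end{corollary}

\begin{proof}
Part (a) is proved at the end of Section \ref{sec:proper}. An element $\phi\in\Fs(X,\C^{2n})$ gives a symplectic splitting $X\times\C^{2n}\cong TX\oplus T^*X\oplus E$, where $E=\phi(TX)^\perp/\phi(TX)$ has rank $2(n-m)$. Together with the two theorems, this gives (b).

The space $\Fs(X,\C^{2n})$ consists of the sections of a bundle whose fibre is the manifold of isotropic $m$-frames in $\C^{2n}$. This fibre is homogeneous under $\Sp(2n,\C)$, and the stabilizer is an extension of $\Sp(2n-2m,\C)$ by a unipotent group. So it is homotopy equivalent to the manifold of orthonormal $m$-frames in $\mathbb H^n$, which is $(4(n-m)+2)$-connected. As $X$ has the homotopy type of a CW complex of dimension at most $m$, obstruction theory gives (c).

For (d), let $Y=\{([a],[b])\in\mathbb P^2\times\mathbb P^2:\sum a_ib_i\ne0\}$. This is an affine fourfold, and $[a]\mapsto([a],[\bar a])$ is a homotopy equivalence $\mathbb P^2\to Y$. If $h$ generates $H^2(\mathbb P^2;\mathbb Z)$, then $c(TY)=(1+h)^3(1-h)^3=1-3h^2$. Take $X=Y^k\times\C^{m-4k}$ with $k=[m/4]$. A bundle $E$ as above has total Chern class $\prod_{i=1}^k(1+6h_i^2)$. Hence $c_{2k}(E)\ne0$, which forces $n-m\ge k$.
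\end{proof}

Later work on Legendrian curves includes interpolation \cite{Svetina}, Mergelyan approximation in arbitrary contact manifolds \cite{FMergelyan}, and homotopy results for other targets \cite{AFLar,FLcot}. For Stein manifolds of higher dimension, the h-principle for ordinary immersions is due to Eliashberg and Gromov \cite[2.1.5]{Gromov1986}; see also \cite{Kolaric}. The h-principles in \cite{Fcontact,GS} for other holomorphic relations hold near a skeleton or after a change of the Stein structure. Here the complex structure is fixed. The homotopy equivalences in \cite{AL,FL,Larusson} are obtained by showing that the mapping spaces are absolute neighbourhood retracts, under a finiteness assumption on the source. Our argument does not need this property. We do not determine the homotopy type of the space of proper embeddings.

The proof in \cite{FL} controls periods. For $m>1$ one must also solve the nonlinear system $\sigma^*\omega=0$. In Section \ref{sec:runge} we construct differential operators that preserve Legendrian immersions and generate all their infinitesimal deformations. This gives a Runge theorem. A gluing lemma (Section \ref{sec:gluing}) then yields the h-principle near compact sets (Section \ref{sec:compact}) and on $X$ (Section \ref{sec:strong}). Several ideas are borrowed. Composed sprays and homotopy Runge theorems come from Gromov \cite{Gromov1989}, and so does the inversion of underdetermined operators by differential operators \cite[2.3.8]{Gromov1986}. The iteration on shrinking domains is that of Kolmogorov and Moser. The induction on dimension in Section \ref{sec:compact} is modelled on Cartan's proof of Theorems A and B. Other sources are named where they are used.

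\section{Preliminaries}

\subsection{Solutions and formal solutions}
We embed $X$ as a closed submanifold of some $\C^N$ and give it the induced metric. Let $\varpi$ be a holomorphic retraction of a neighbourhood of $X$ onto $X$. The images $V_1,\dots,V_N$ under $d\varpi$ of the coordinate vector fields along $X$ span $TX$. We write $\|\cdot\|_A$ for the supremum norm on $A$, and $I=[0,1]$. Families are continuous in the parameter. ``Near $K$'' means on a neighbourhood of $K$ independent of the parameter. We split $x=(x',x'')$ and $y=(y',y'')$ with $x',y'\in\C^m$. Components of a map $f$ are written $x(f),y'(f),\dots$, or just $x,y',\dots$.

For $f=(x,y,z)$, put $Df=(dx,dy)$. Let $\vartheta$ be a closed holomorphic $1$-form on $X$. A \emph{$\vartheta$-solution} on an open set $U\subset X$ is a holomorphic map $f\colon U\to\C^{2n+1}$ such that
\[
 f^*\alpha=\vartheta\quad\text{and}\quad Df\text{ is injective at every point.}
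\]
The $0$-solutions are the Legendrian immersions. A \emph{formal solution} is a continuous isotropic monomorphism $TU\to U\times\C^{2n}$, such as $Df$. Formal solutions are the sections of a smooth fibre subbundle of $\mathrm{Hom}(TX,\C^{2n})$. Fix a fibrewise retraction $\mathrm{pr}$ of a neighbourhood onto this subbundle. Applying it to a line segment, we get a \emph{short path} between any two sufficiently close formal solutions.

A polynomial automorphism of $\C^{2n+1}$ that preserves $\alpha$ also preserves $\di/\di z$, so it takes $\vartheta$-solutions to $\vartheta$-solutions. We call its components \emph{admissible coordinates}. Every affine symplectic map of $\C^{2n}$ lifts to such an automorphism. For a linear one, $(x,y)\mapsto(\tilde x,\tilde y)$, we use the lift $\tilde z=z+\frac12(xy-\tilde x\tilde y)$.

\subsection{Two facts about families}\label{ss:families}
Let $\Gamma$ be a surjective holomorphic vector bundle map over a Stein open set $U$. By Theorem B, it has a holomorphic right inverse $\Xi$. Then $\Xi(\Gamma'\Xi)^{-1}$ is a right inverse of every $\Gamma'$ close to $\Gamma$. By a partition of unity, a family $\Gamma_p$ of surjections with metrizable parameter space therefore has a family of right inverses over any $U'\Subset U$. For maps close to $\Gamma_p$, possibly on a smaller domain, we always use the right inverse given by this formula.

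Let $Q\subset P$ be compact metrizable spaces. Let $h_p$, $p\in P$, be a family of holomorphic functions near a compact $\Os(X)$-convex set $K$, vanishing for $p\in Q$. The Oka--Weil theorem and a partition of unity on $P$ show that $h_p$ can be approximated uniformly on $P\times K$ by a family in $\Os(X)$ that vanishes over $Q$.

\subsection{Linearization and iteration}\label{ss:newton}
For holomorphic maps $f=(x,y,z)$ and $v=(v_x,v_y,v_z)$, put $\alpha_f(v)=v_z+xv_y$. Then
\begin{equation}\label{eq:lin}
 (f+v)^*\alpha=f^*\alpha+\ell_fv+v_x\,dv_y,\qquad
 \ell_fv=d(\alpha_f(v))+v_x\,dy-v_y\,dx .
\end{equation}
The bundle $\ker\alpha_f$ consists of the vectors $\hat a=(a,-xa_y)$, $a\in\C^{2n}$. On it, $\ell_f$ is a vector bundle map to $T^*X$, surjective where $Df$ is injective. Let $R_f\colon T^*X\to\ker\alpha_f$ be a right inverse, chosen as in \S\ref{ss:families}. The first order operator
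\[
 \Pi_f=\Id-R_f\ell_f
\]
is a projection onto $\ker\ell_f$.

Let $W_\rho\Subset X$, $r\le\rho\le2r$, be open sets such that $W_\rho$ contains the $\delta$-neighbourhood of $W_{\rho-\delta}$ in $X$. By the Cauchy estimates, each differentiation costs a factor $O(1/\delta)$ in passing from $W_\rho$ to $W_{\rho-\delta}$. By a \emph{Newton step} for an equation we mean a continuous rule with the following properties, for some constants $M$ and $\nu$.
\begin{itemize}
\item It accepts holomorphic data on $W_\rho$, in a fixed $\Cs^1$ neighbourhood of some reference data, whose error has supremum norm $e$ with $M\delta^{-\nu}e\le1$.
\item It changes the data by at most $M\delta^{-\nu}e$ in $\Cs^1(W_{\rho-\delta})$.
\item The new error is at most $M\delta^{-\nu}e^2$ on $W_{\rho-\delta}$.
\end{itemize}
We iterate such a step with $\rho_0=2r$, $\delta_j=2^{-j-1}r$ and $\rho_{j+1}=\rho_j-\delta_j$. The numbers $\theta_j=M\delta_j^{-\nu}e_j$ satisfy $\theta_{j+1}\le2^\nu\theta_j^2$. If we start close to the reference data with a small error, then
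\begin{equation}\label{eq:theta}
 \theta_j\le4^{-j}\theta_0 .
\end{equation}
So all steps are defined, and the data converge in $\Cs^1(W_r)$ to an exact solution at distance $O(e_0)$ from the initial data. If $e_0=0$, nothing changes. If the constants are uniform in a parameter, so is the convergence, and the limit is continuous in the parameter.

\begin{lemma}\label{lem:retract}
Let $W\Subset U\subset X$ be open, with $U$ Stein. In the space of pairs $(f,\vartheta)$, where $f\in\Os(U)^{2n+1}$ and $\vartheta$ is a closed holomorphic $1$-form on $X$, consider those for which $f$ is a $\vartheta$-solution. On a neighbourhood of this set there is a continuous map assigning to $(f,\vartheta)$ a $\vartheta$-solution on $W$, which equals $f|_W$ if $f$ is a $\vartheta$-solution.
\end{lemma}

\begin{proof}
Take a Stein open set $U'$ with $W\Subset U'\Subset U$. Choose $R_f$ near $\overline W$ continuously on the open set of maps $f$ with $Df$ injective on $\overline{U'}$. Let $W_\rho$ be the $\rho$-neighbourhood of $W$, with $r$ small. By \eqref{eq:lin}, $g\mapsto g-R_g(g^*\alpha-\vartheta)$ is a Newton step for the equation $g^*\alpha=\vartheta$ with reference map $f$. Its constants are locally uniform in $(f,\vartheta)$. Iterate it, starting from $f$.
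\end{proof}

\section{Shears and a homotopy Runge theorem}\label{sec:runge}

A \emph{differential polynomial} in some holomorphic maps is a polynomial, with coefficients in $\Os(X)$, in their components and their iterated derivatives along $V_1,\dots,V_N$.

Choose admissible coordinates and $m$ of the fields $V_j$. For a map $f=(x,y,z)$, let $J$ be the value of $dy_1\wedge\dots\wedge dy_m$ on these fields. For a $1$-form $\beta$, let $c_i(\beta)$ be the same expression with $\beta$ in place of $dy_i$. By Cramer's rule, $J\beta=\sum_{i\le m}c_i(\beta)\,dy_i$. Given holomorphic functions $h=(h_0,h_{m+1},\dots,h_n)$, put
\[
 \beta=4h_0\,dJ+J\,dh_0+J\sum_{j>m}h_j\,dy_j .
\]
Define $T(f,h)$ by keeping $y$ and making the substitutions
\begin{equation}\label{eq:shear}
 z\mapsto z+J^4h_0,\qquad x_j\mapsto x_j+J^4h_j\ \ (j>m),\qquad x_i\mapsto x_i-J^2c_i(\beta)\ \ (i\le m).
\end{equation}
We call $T$ a \emph{shear} and $h$ its \emph{coefficient}. In any admissible coordinates, $T(f,h)$ is a differential polynomial in $(f,h)$, and $T(f,0)=f$.

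\begin{lemma}\label{lem:shear}
If $f$ is a $\vartheta$-solution, then so is $T(f,h)$, for every $h$.
\end{lemma}

\begin{proof}
The form $f^*\alpha$ changes by $J^3\beta-J^2\sum c_i(\beta)\,dy_i=0$. Where $J\ne0$, the differential $dy$ is injective and unchanged. Where $J=0$, the whole differential is unchanged, since all increments are divisible by $J^2$.
\end{proof}

Let $T'(f)h$ be the derivative of $T(f,th)$ at $t=0$. It lies in $\ker\ell_f$, and we call it an \emph{infinitesimal shear}. On $\{J\ne0\}$, in the coordinates defining $T$, the infinitesimal shears are exactly the vectors $v$ with
\begin{equation}\label{eq:inf}
 v_y=0,\qquad dH+v_x\,dy=0,\qquad\text{where } H=\alpha_f(v)=v_z.
\end{equation}
Here $H$ and $v_{x''}$ are arbitrary and determine $v$, and $h=J^{-4}(H,v_{x''})$.

\begin{lemma}\label{lem:span}
Let $f_0$ be a solution near a point $u_0$. There are shears $T_1,\dots,T_s$, a differential polynomial $\Delta$ with $\Delta(f_0)(u_0)\ne0$, and linear differential operators $E_i(f)$, whose coefficients are differential polynomials in $f$ divided by powers of $\Delta(f)$, such that
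\[
 v=\sum_{i=1}^s T_i'(f)E_i(f)v\quad\text{on }\{\Delta(f)\ne0\}
\]
for every holomorphic map $f$ on an open subset of $X$ and every $v\in\ker\ell_f$.
\end{lemma}

\begin{proof}
The symplectic group is transitive on isotropic $m$-planes. So we may choose admissible coordinates in which $f_0$ satisfies $x=0$, $dx'=dy'$ and $dx''=dy''=0$ at $u_0$. Choose $m$ of the fields $V_j$ forming a basis at $u_0$; they will be used for all shears below. Then $J(u_0)\ne0$. Let $\di_1,\dots,\di_m$ be the frame dual to $dy_1,\dots,dy_m$, so that $\di_iw=c_i(dw)/J$.

It suffices to find, for each $i\le n$ and each function $w$, a sum of infinitesimal shears whose $y$-component is $we_i$, where $e_i$ is the $i$-th basis vector. Indeed, subtracting such sums from $v$ leaves a vector satisfying \eqref{eq:inf}. For a polynomial $\varphi$ in one variable, consider the admissible coordinates obtained by replacing $y_i$ and $z$ with
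\[
 y_i+\varphi(x_i)\quad\text{and}\quad z-\int_0^{x_i}t\varphi'(t)\,dt .
\]
Their infinitesimal shears satisfy $v_y=-\varphi'(x_i)v_{x_i}e_i$ in the original coordinates.

If $i>m$, take $\varphi(t)=t$. The Jacobian $J$ is unchanged, and we may prescribe $v_{x_i}=-w$.

If $i\le m$, the new Jacobian is $J(1+\varphi'(x_i)\di_ix_i)$. Take $v_{x''}=0$ and evaluate \eqref{eq:inf}, written in the new coordinates, on $\di_i$. This gives
\[
 v_y=a\,(\di_iH)\,e_i,\qquad a=\frac{\varphi'(x_i)}{1+\varphi'(x_i)\,\di_ix_i}.
\]
Let $a_1$ and $a_2$ correspond to $\varphi=t$ and $\varphi=t^2/2$, and put $q=a_2/a_1$. For $f_0$ at $u_0$, both denominators are nonzero, $a_1=1/2$, and $\di_iq=2$. Set $H_2=-w/(a_1\di_iq)$ and $H_1=-qH_2$. Then
\[
 a_1\di_iH_1+a_2\di_iH_2=-a_1H_2\,\di_iq=w .
\]

All these formulas are linear in $v$. They involve division only by finitely many differential polynomials in $f$, none of which vanishes for $f_0$ at $u_0$. Let $\Delta$ be their product.
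\end{proof}

\begin{proposition}\label{prop:runge}
Let $K\subset U\subset V\subset X$, where $K$ is compact and $\Os(X)$-convex and $U,V$ are open. Let $Q\subset P$ be compact metrizable spaces. Let $F_p$ be a family of $\vartheta_p$-solutions on $V$, and let $f_p^t$ be a homotopy of $\vartheta_p$-solutions on $U$, fixed over $Q$, with $f_p^0=F_p|_U$. Then $f_p^t$ can be approximated, uniformly on $P\times I\times K$, by homotopies $F_p^t$ of $\vartheta_p$-solutions on $V$, fixed over $Q$, with $F_p^0=F_p$.
\end{proposition}

\begin{proof}
Take a Stein open set $U'$ with $K\subset U'\Subset U$. Let $W_\rho$ be the $\rho$-neighbourhood of $K$, and fix $r$ with $W_{3r}\Subset U'$. By compactness, there are finitely many systems $(\Delta_k,T_{k,i},E_{k,i})$ as in Lemma \ref{lem:span} such that for each $(p,t)$, the functions $\Delta_k(f_p^t)$ have no common zero on $\overline{U'}$. Let $\mathbf T(f,h)$ be the composition of all the $T_{k,i}$ in some order, with coefficients $h=(h_{k,i})$. Its derivative at $h=0$ is $\mathbf T'(f)h=\sum T'_{k,i}(f)h_{k,i}$. Choose an integer $\kappa$ so large that each $E_{k,i}(f)(\Delta_k(f)^{\kappa-1}v)$ is $\Delta_k(f)$ times a differential polynomial in $(f,v)$.

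Let $g=f_p^t$. For $g$, and for all $f$ close to $g$ with enough derivatives, \S\ref{ss:families} provides $R_f$ and holomorphic functions $b_k(f)$ with $\sum b_k(f)\Delta_k(f)^\kappa=1$. For any holomorphic $v$, put
\[
 v_k=\Pi_f\bigl(b_k(f)\Delta_k(f)^\kappa v\bigr),\qquad h_{k,i}=E_{k,i}(f)v_k .
\]
Since $\Pi_f$ has order one, $v_k$ contains the factor $\Delta_k(f)^{\kappa-1}$. So $h$ is a differential polynomial in $f$, $R_f$, $b_k(f)$ and $v$, linear in $v$. In particular it has no poles. The identity $v_k=\sum_iT'_{k,i}(f)h_{k,i}$ holds where $\Delta_k(f)\ne0$. It therefore holds everywhere, since both sides vanish on any component where $\Delta_k(f)\equiv0$. Summing, we get $\mathbf T'(f)h=\Pi_fv$.

Now let $f$ be a $\vartheta_p$-solution on $W_\rho$, and take $v=g-f$. By \eqref{eq:lin}, $\ell_fv=-v_x\,dv_y$. Hence
\[
 \mathbf T(f,h)-g=\bigl(\mathbf T(f,h)-f-\mathbf T'(f)h\bigr)+R_f(v_x\,dv_y).
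\]
Every term on the right has degree at least two in $v$ and its derivatives. By the Cauchy estimates and Lemma \ref{lem:shear}, $f\mapsto\mathbf T(f,h)$ is a Newton step on $\vartheta_p$-solutions for the equation $f=g$, with constants independent of $(p,t)$.

Choose $l$ so large that, for $i=1,\dots,l$, the iteration starting at $f_p^{(i-1)t/l}$ converges to $f_p^{it/l}$ on $W=W_r$, uniformly in $(p,t)$. All coefficients in these iterations are continuous in $(p,t)$ and vanish on $Q'=(P\times\{0\})\cup(Q\times I)$.

By a \emph{word} we mean a finite composition of shears whose coefficients are fixed families in $\Os(W)$, parametrized by $P\times I$ and vanishing on $Q'$. A word acts continuously on the space $\Cs(P\times I,\Os(W)^{2n+1})$. Let $\mathcal G$ be the closure of the set of images of the family $(p,t)\mapsto f_p^0$ under words. Then $\mathcal G$ is invariant under words. By the previous paragraph, if the family $f_p^{(i-1)t/l}$ lies in $\mathcal G$, then so does $f_p^{it/l}$. Hence $f_p^t$ lies in $\mathcal G$.

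Take a word that carries $f_p^0$ close to $f_p^t$ on $K$. Approximate its coefficients, on a compact $\Os(X)$-convex neighbourhood of $K$ in $W$, by families in $\Os(X)$ vanishing on $Q'$. Applying the resulting shears to $F_p$ gives $F_p^t$, by Lemma \ref{lem:shear}.
\end{proof}

\section{A gluing lemma}\label{sec:gluing}

Let $\Sigma\subset\C^N$ be compact and convex, and let $\lambda$ be a real affine function with $|d\lambda|=1$. Put
\[
 A=X\cap\Sigma\cap\{\lambda\le0\},\qquad B=X\cap\Sigma\cap\{\lambda\ge0\},\qquad C=A\cap B.
\]
These sets are $\Os(X)$-convex. With $\Omega_\rho=\{u\in X:\mathrm{dist}(u,\Sigma)<\rho\}$, they have the bases of Stein neighbourhoods
\[
 A_\rho=\Omega_\rho\cap\{\lambda<\rho\},\qquad B_\rho=\Omega_\rho\cap\{\lambda>-\rho\},\qquad C_\rho=A_\rho\cap B_\rho .
\]
In this section $Q\subset P$ are compact metrizable spaces.

\begin{lemma}\label{lem:cousin}
Let $\Gamma_p$, $p\in P$, be a family of pointwise surjective holomorphic matrices on $C_{3r}$. There are $\epsilon,M>0$ with the following property. Let $r\le\rho\le2r$, let $\Gamma$ be holomorphic on $C_\rho$ with $\|\Gamma-\Gamma_p\|_{C_\rho}<\epsilon$, and let $c$ be a bounded holomorphic vector on $C_\rho$. Then there are holomorphic vectors $a$ on $A_\rho$ and $b$ on $B_\rho$, continuous in $(p,\Gamma,c)$, such that
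\[
 \Gamma a-b=c\ \text{ on }C_\rho,\qquad
 \|a\|_{A_{\rho-\delta}}+\|b\|_{B_{\rho-\delta}}\le M\delta^{-m}\|c\|_{C_\rho}\quad(0<\delta<r).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function of $\lambda$, equal to $0$ for $\lambda\le-r/2$ and to $1$ for $\lambda\ge r/2$. For holomorphic $c\in L^2(C_\rho)$, let $w$ be the solution of $\bar\di w=c\,\bar\di\chi$ on $\Omega_\rho$ with least $L^2$ norm. H\"ormander's estimate on Stein K\"ahler manifolds \cite[Chapter VIII]{Demailly}, with a large multiple of $|u|^2$ as weight, bounds $\|w\|_{L^2}$ by a multiple of $\|c\|_{L^2}$ independent of $\rho$. Thus $\mathsf ac=\chi c-w$ and $\mathsf bc=(\chi-1)c-w$ define uniformly bounded linear operators to the holomorphic $L^2$ spaces of $A_\rho$ and $B_\rho$, with $\mathsf ac-\mathsf bc=c$.

By \S\ref{ss:families}, there is a family $\Xi_p$ of holomorphic matrices on $X$ with $\Gamma_p\Xi_p$ as close to $\Id$ on $C_{2r}$ as we wish. For small $\epsilon$, the operator $\Gamma\Xi_p\mathsf a-\mathsf b=\Id+(\Gamma\Xi_p-\Id)\mathsf a$ is then within $1/2$ of the identity. Let $c'$ be the preimage of $c$, and put $a=\Xi_p\mathsf ac'$ and $b=\mathsf bc'$. The mean value inequality gives the estimate.
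\end{proof}

In a coordinate chart of $X$, a formal solution $\phi$ is a matrix with blocks $\phi_{x'},\phi_{x''},\phi_{y'},\phi_{y''}$. We call it \emph{graphical} if $|\phi_{y'}-\Id|<1$ at every point, in the operator norm. Isotropy means that $\phi_y^t\phi_x$ is symmetric. So the graphical formal solutions form a convex set in the coordinates $(\phi_{x''},\phi_y,\phi_y^t\phi_x)$.

A $\vartheta$-solution $f$ is graphical if $Df$ is. It is then determined by its components $(x'',y,z)$ through
\begin{equation}\label{eq:graph}
 x'\,dy'=\vartheta-dz-x''\,dy'' .
\end{equation}
These components are subject only to the convex condition $|dy'-\Id|<1$.

\begin{proposition}\label{prop:glue}
Suppose that $B_{4r}$ lies in a chart, and let $f_p^B$ be a family of graphical $\vartheta_p$-solutions on $B_{4r}$. There is $\epsilon>0$ with the following property. Let $f_p^A$ be a family of $\vartheta_p$-solutions on $A_{4r}$ such that $\|f_p^A-f_p^B\|_{C_{3r}}$ is less than $\epsilon$ on $P$ and zero on $Q$. Then there is a family $g_p$ of $\vartheta_p$-solutions near $A\cup B$ such that:
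\begin{enumerate}
\item[(i)] over $Q$, we have $g=f^A$ near $A$ and $g=f^B$ near $B$;
\item[(ii)] $g$ is graphical near $B$;
\item[(iii)] near $A$, there is a homotopy of formal solutions from $Df^A$ to $Dg$ that is fixed over $Q$ and graphical near $C$.
\end{enumerate}
\end{proposition}

It is essential that $\epsilon$ does not depend on the size of $f^A$ away from $C$. For this reason the proof has two steps. The first is a version of Forstneri\v c's splitting lemma \cite[Theorem 4.1]{FActa}.

\begin{proof}
We omit $p$ from the notation. All constants are uniform in $p$, and all errors vanish over $Q$, which will give (i).

\emph{Step 1: matching $y'$.} For $u\in C_{2r}$ and small $\xi\in\C^N$, put
\[
 G(u,\xi)=y'(f^A)(\varpi(u+\xi))-y'(f^B)(u).
\]
This holomorphic map is bounded in terms of $f^B$ alone, and $|G(u,0)|<\epsilon$. For small $\epsilon$ and $\xi$, the matrix $\di_\xi G$ is close to the surjective matrix $dy'(f^B)\circ d\varpi$. We seek holomorphic maps $\xi$ on $A_r$ and $b$ on $B_r$ with $G(u,\xi(u))=b(u)$ on $C_r$. Given an approximate solution $(\xi,b)$, add to it the solution $(\dot\xi,\dot b)$ of
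\[
 \di_\xi G(\cdot,\xi)\,\dot\xi-\dot b=b-G(\cdot,\xi)
\]
provided by Lemma \ref{lem:cousin}. By Taylor's formula this is a Newton step. Starting from $(0,0)$, we get a solution of size $O(\epsilon)$ in $\Cs^1$.

For small $\epsilon$, the maps $\gamma_t(u)=\varpi(u+t\xi(u))$, $t\in I$, are local biholomorphisms $A_r\to A_{2r}$. The formal solutions $D(f^A\circ\gamma_t)$ are graphical on $C_r$, and $Y=y'(f^B)+b$ satisfies $|dY-\Id|<1$ on $B_r$. This fixes $\epsilon$. Since $\vartheta$ is closed,
\[
 f=f^A\circ\gamma_1-\Bigl(0,0,\int_0^1\vartheta(\di_t\gamma_t)\,dt\Bigr)
\]
is a $\vartheta$-solution on $A_r$, and $y'(f)=Y$ on $C_r$. We now replace $r$ by $r/4$. From here on, constants may depend on $f$ and $Y$.

\emph{Step 2: matching the other components.} Approximate the components $(x'',y'',z)$ of $f-f^B$ on $C_{3r}$ by families in $\Os(X)$ vanishing over $Q$. Add the results to the corresponding components of $f^B$, set $y'=Y$, and define $x'$ by \eqref{eq:graph}. This gives a graphical $\vartheta$-solution $\tilde f$ on $B_{4r}$, as close to $f$ on $C_{2r}$ as we wish. We have no bound for it on $B$.

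We iterate on pairs $(g,\tilde g)$, starting from $(f,\tilde f)$. Here $g$ is a holomorphic map on $A_\rho$ that is $\Cs^1$ close to $f$, and $\tilde g$ is a $\vartheta$-solution on $B_\rho$ with $y'(\tilde g)$ $\Cs^1$ close to $Y$. The errors are
\[
 c=\tilde g-g\ \text{ on }C_\rho,\qquad \eta=g^*\alpha-\vartheta\ \text{ on }A_\rho,\qquad e=\|c\|_{C_\rho}+\|\eta\|_{A_\rho}.
\]
Let $\pi(x,y,z)=(x'',y)$. The matrix $\Gamma_g\colon a\mapsto\pi\Pi_g\hat a$, $a\in\C^{2n}$, is close to $\Gamma_f$. The latter is surjective on $C_{3r}$: as $dy'(f)$ is invertible there, any $(a_{x''},a_y)$ can be completed to a vector $a$ with $\ell_f\hat a=0$.

We use Lemma \ref{lem:cousin} twice, shrinking the domains by a fraction of $\delta$ each time. First write $\alpha_g(c)=H_A-H_B$, and put $v_1=(0,0,H_A)-R_g(dH_A+\eta)$. Then solve $\Gamma_ga-b=\pi(c-v_1)$, and put $v=v_1+\Pi_g\hat a$. We get
\[
 \ell_gv=-\eta,\qquad \alpha_g(v)=H_A,\qquad \pi v=\pi c+b,
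\]
the last identity on the overlap. The $\Cs^1$ norms of $v$ on $A_{\rho-\delta}$, and of $b$ and $H_B$ on $B_{\rho-\delta}$, are at most $M\delta^{-\nu}e$. Define $g^+=g+v$, and define $\tilde g^+$ by \eqref{eq:graph} and
\begin{equation}\label{eq:update}
 \pi\tilde g^+=\pi\tilde g+b,\qquad z(\tilde g^+)=z(\tilde g)+H_B-x(\tilde g)\,b_y .
\end{equation}
Since $v_z=H_A-x(g)(c_y+b_y)$ and $c_z+x(g)c_y=H_A-H_B$, the new errors satisfy
\[
 \eta^+=v_x\,dv_y,\qquad \pi c^+=0,\qquad c_z^+=-c_xb_y,\qquad c_{x'}^+\,dy'(g^+)=-\eta^+-dc_z^+ .
\]
They are therefore at most $M\delta^{-\nu}e^2$, after increasing $M$ and $\nu$. These are the estimates of a Newton step for the data $(g,\pi\tilde g)$, and the constants do not depend on $\tilde f$. If $\tilde f$ is close enough to $f$ on $C_{2r}$, then \eqref{eq:theta} holds, $g_j$ converges in $\Cs^1(A_r)$, and $\pi\tilde g_j$ converges in $\Cs^1(B_r)$.

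It remains to control $z(\tilde g_j)$. Put $s_j=1+\|z(\tilde g_j)\|_{B_{\rho_j}}$. By \eqref{eq:graph}, $\|x(\tilde g_j)\|_{B_{\rho_{j+1}}}\le M'\delta_j^{-1}s_j$, where $M'$ depends on $\tilde f$ but not on $j$. By \eqref{eq:update}, the next increment of $z$ is at most $M''\delta_j^{-1}\theta_js_j$. The series $\sum\delta_j^{-1}\theta_j$ converges by \eqref{eq:theta}. So $s_j$ is bounded and $z(\tilde g_j)$ converges uniformly on $B_r$. By \eqref{eq:graph}, $x'(\tilde g_j)$ converges locally uniformly there.

The two limits agree on $C_r$ and define a $\vartheta$-solution $g$ on $\Omega_r$. It is graphical on $B_r$, and as close to $f$ in $\Cs^1(A_r)$ as we wish. For (iii), follow $D(f^A\circ\gamma_t)$ by the short path from $Df$ to $Dg$.
\end{proof}

\section{The parametric h-principle near compact sets}\label{sec:compact}

In this section $P$ is a closed cube of any dimension $\ge0$, and $Q=\di P$. A family $\vartheta_p$ of closed holomorphic $1$-forms on $X$ is given, and solutions over $p$ are $\vartheta_p$-solutions. All homotopies are fixed over $Q$. Two homotopies of formal solutions are \emph{equivalent} if they are homotopic relative to $\di(P\times I)$.

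We call a compact set $K\subset X$ \emph{good} if the following problem is solvable for all $P$ and $\vartheta_p$.
\begin{quote}
Given a family $\phi$ of formal solutions near $K$ over $P$, and a family $f$ of solutions near $K$ over $Q$ with $Df=\phi$, extend $f$ to a family of solutions near $K$ over $P$ such that $\phi$ is homotopic to $Df$ near $K$.
\end{quote}

\begin{lemma}\label{lem:align}
Let $C\subset A$ be compact sets in $X$, with $C$ good and $\Os(X)$-convex. Let $f$ and $g$ be families of solutions near $A$ and near $C$, respectively, which agree near $C$ over $Q$. Let $\Psi$ be a homotopy from $Df$ to $Dg$ near $C$. There are neighbourhoods $V$ of $A$ and $W\subset V$ of $C$ such that for every small $\epsilon>0$, some homotopy $f^t$ of solutions on $V$ has these properties: $f^0=f$; $f^1$ is $\epsilon$-close to $g$ in $\Cs^1(W)$; and $Df^t$, followed by the short path to $Dg$, is equivalent to $\Psi$ on $W$.
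\end{lemma}

\begin{proof}
Apply the goodness of $C$ to the cube $P\times I$. We get a homotopy $g^t$ of solutions from $f$ to $g$ near $C$, with $Dg^t$ equivalent to $\Psi$. Approximate it by Proposition \ref{prop:runge} on a fixed compact $\Os(X)$-convex neighbourhood of $C$, and let $W$ be relatively compact in its interior. The short paths from $Df^t$ to $Dg^t$ give the equivalence.
\end{proof}

\begin{proposition}\label{prop:good}
For every compact convex set $\Sigma\subset\C^N$, the set $X\cap\Sigma$ is good.
\end{proposition}

\begin{proof}
Fix data $\phi$ and $f$ as in the definition. We first solve the problem near a point $u_0$. The group $\Sp(2n,\C)$ is transitive on isotropic $m$-frames, and $P$ is contractible. So there are a family $S_p\in\Sp(2n,\C)$ and a chart around $u_0$ on which all $S_p\phi_p$ are graphical. After applying $S_p$, the convexity statements preceding Proposition \ref{prop:glue} give an extension of $f$ by graphical solutions on this chart, and a graphical homotopy from $\phi$ to $Df$. Choose $\eta>0$ such that every subset of $X\cap\Sigma$ of diameter less than $\eta$ lies in one of these charts.

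We use induction on the real dimension $d$ of $\Sigma$. The case $d=0$ has just been treated. For $d>0$, we claim that there are compact convex sets $\Sigma=\Sigma_0\supset\dots\supset\Sigma_l$ such that
\[
 \Sigma_{j+1}=\Sigma_j\cap\{\lambda_j\le0\},\qquad \mathrm{diam}(\Sigma_j\cap\{\lambda_j\ge0\})<\eta,\qquad \mathrm{diam}\,\Sigma_l<\eta,
\]
where each affine function $\lambda_j$ is nonconstant on the affine span of $\Sigma$. Identify this span with $\mathbb R^d$. Suppose that the current set lies in the ball $|u|\le R$, where $R\ge\eta/2$. Each cap of the ball given by $\langle u,e\rangle\ge(R^2-\eta^2/5)^{1/2}$, $|e|=1$, has diameter less than $\eta$. Cutting off finitely many of these caps, one at a time, leaves a subset of the ball of radius $(R^2-\eta^2/10)^{1/2}$. Repeating this proves the claim.

The problem is solvable near $X\cap\Sigma_l$. Suppose that it has a solution $f^A$ near $A=X\cap\Sigma_{j+1}$, with a homotopy $\Phi^A$ from $\phi$ to $Df^A$. We use the notation of Section \ref{sec:gluing} for $\Sigma_j$ and $\lambda_j$. After applying a suitable family $S_p$ to all the data, we have graphical solutions $f^B$ near $B$ and a graphical homotopy $\Phi^B$ from $\phi$ to $Df^B$.

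The set $C$ is good by the induction hypothesis. Apply Lemma \ref{lem:align} to $f^A$, $f^B$, and the reverse of $\Phi^A$ followed by $\Phi^B$. Choose $r$ so small that $A_{4r}\subset V$, $C_{4r}\subset W$, and $f^B$ is defined and graphical on $B_{4r}$. Then choose $\epsilon$ small enough for Proposition \ref{prop:glue}. Deform $f^A$ by the lemma, and glue the result to $f^B$. We obtain solutions $g$ near $A\cup B$ that extend the given ones over $Q$.

Append to $\Phi^A$ the homotopies given by Lemma \ref{lem:align} and Proposition \ref{prop:glue}(iii). The result $\Phi_0$ is a homotopy from $\phi$ to $Dg$ near $A$, and near $C$ it is equivalent to a graphical one. Let $\Phi_1$ be a graphical homotopy from $\phi$ to $Dg$ near $B$. By convexity, there is an equivalence $\Phi_s$, $s\in I$, between the two near $C$. Substitute $s=\chi(\lambda_j(u))$, where $\chi$ increases from $0$ to $1$ on a short interval around $0$. This gives a homotopy from $\phi$ to $Dg$ near $A\cup B=X\cap\Sigma_j$. After $l$ steps we reach $X\cap\Sigma$.
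\end{proof}

Let $\D$ be the unit disc, and put $K_s=X\cap s\overline\D{}^N$ and $U_s=X\cap s\D^N$.

\begin{proposition}\label{prop:step}
Let $0<a<c$ and $\epsilon>0$. Let $\phi$ be a family of formal solutions near $K_c$, and let $f$ be a family of solutions near $K_a$ with $Df=\phi$. Over $Q$, assume that $f$ is a family of solutions with $Df=\phi$ near $K_c$. Then there are homotopies $\phi^t$ near $K_c$ and $f^t$ near $K_a$, starting at $\phi$ and $f$, such that $Df^t=\phi^t$ near $K_a$, $\|f^t-f\|_{K_a}<\epsilon$, and $f^1$ extends to a family of solutions near $K_c$ with $Df^1=\phi^1$, equal to the given one over $Q$.
\end{proposition}

\begin{proof}
As $K_c$ is good, there are solutions $g$ near $K_c$, extending those over $Q$, and a homotopy $\Phi$ from $\phi$ to $Dg$. Apply Lemma \ref{lem:align} to $K_a\subset K_c$ and the reverse of $\Phi$, and append the resulting homotopy to $\Phi$. We may then assume that $g$ is as close to $f$ as we wish on a fixed neighbourhood of $K_a$, and that the reverse of $\Phi$ is equivalent there to the short path.

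Lemma \ref{lem:retract}, applied to $(1-t)f+tg$, gives a homotopy $f^t$ of solutions from $f$ to $g$ near $K_a$ that stays $\Cs^1$ close to $f$. So near $K_a$ there is an equivalence $\Phi_s$ from $\Phi_0=\Phi$ to $\Phi_1=(Df^t)_{t\in I}$. To get $\phi^t$, substitute for $s$ a cutoff function that equals $1$ near $K_a$ and is supported where the equivalence is defined.
\end{proof}

\section{Strong homotopy equivalence for arbitrary Stein manifolds}\label{sec:strong}

Let $Z$ be a nonempty closed convex subset of the Fr\'echet space of closed holomorphic $1$-forms on $X$, with a complete metric $d_Z$. Let $\Ss_Z(U)\subset\Os(U)^{2n+1}\times Z$ be the space of pairs $(f,\vartheta)$ such that $f$ is a $\vartheta$-solution on $U$.

\begin{theorem}\label{th:parametric}
Let $P$ be a metrizable space, $Q\subset P$ a closed subset, and $\epsilon\colon P\to(0,\infty)$ a continuous function. Let $U$ be an open neighbourhood of a compact $\Os(X)$-convex set $K$; both may be empty. Let
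\[
 \phi\colon P\to\Fs(X,\C^{2n}),\qquad (f,\vartheta)\colon P\to\Ss_Z(U)
\]
be continuous, with $Df=\phi$ on $U$. Over $Q$, assume that $(f,\vartheta)$ is the restriction of a given family in $\Ss_Z(X)$ with $Df=\phi$ on $X$. Then there are a neighbourhood $U'$ of $K$ and homotopies $\phi^t$ in $\Fs(X,\C^{2n})$ and $(f^t,\vartheta^t)$ in $\Ss_Z(U')$ such that:
\begin{enumerate}
\item they start at the given families and are fixed over $Q$;
\item $Df^t=\phi^t$ on $U'$, and $\|f^t_p-f_p\|_K<\epsilon(p)$ for all $p$ and $t$;
\item $(f^1,\vartheta^1)$ is the restriction of a family in $\Ss_Z(X)$ that extends the given one over $Q$ and satisfies $Df^1=\phi^1$ on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescale the embedding of $X$, and adjoin to it the functions defining an analytic polyhedron around $K$. We may then assume that $K\subset U_1$ and $U_{b_1}\subset U$ for some $b_1\in(1,2)$.

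A \emph{state of level $s$} is a triple $(f,\vartheta,\phi)$, where $(f,\vartheta)\in\Ss_Z(U_s)$ and $\phi$ is a formal solution equal to $Df$ on $U_s$. We measure the distance between states by $d_a=\|f-\tilde f\|_{U_a}+d_Z(\vartheta,\tilde\vartheta)$.

\smallskip
\noindent\emph{Claim.} Let $0<a<b<c$, and let $\epsilon$ be any positive continuous function on $P$. A family of states of level $b$ that comes from $\Ss_Z(X)$ over $Q$ can be deformed, relative to $Q$ and through states of level $a$, to a family of level $c$, in such a way that the state over $p$ moves by less than $\epsilon(p)$ in $d_a$.
\smallskip

It suffices to deform $\phi$ over $U_{c+1}$. Indeed, we can then multiply the time variable by a cutoff function supported in $U_{c+1}$ and equal to $1$ on $K_c$. So in proving the claim we restrict formal solutions to $L=K_{c+2}$.

\emph{Step 1: simplicial parameters.} Let $(P,Q)$ be a simplicial pair of any dimension, with the weak topology. Here we only assume that the states over $Q$ have level $c+2$. We use induction on skeleta, allowing the neighbourhoods of $K_a$ and $K_{c+1}$ to depend on the simplex.

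Suppose that over $Q$ and the $(k-1)$-skeleton, the states come from solutions near $K_{c+1}$. Apply Proposition \ref{prop:step} to each remaining $k$-simplex, moving the states by less than $2^{-k-2}\epsilon$. Extend this homotopy successively to the higher simplices $\Delta$ not in $Q$ by retractions $\Delta\times I\to(\Delta\times\{0\})\cup(\di\Delta\times I)$. These can be chosen to move the first coordinate so little that the strict estimate persists. Perform the $k$-th homotopy during the time $[1-2^{-k},1-2^{-k-1}]$. On each simplex the process is eventually stationary, so the resulting homotopy is continuous.

\emph{Step 2: averaging states.} Let $E$ be the product of $\Os(U_b)^{2n+1}$, $Z$, and the Banach space of continuous sections of $\mathrm{Hom}(TX,\C^{2n})$ over $L$. Let $E'=\Os(X)^{2n+1}\times Z$. Both are convex subsets of Fr\'echet spaces.

Fix $a<b'<b''<b$ and a cutoff function $\chi$ supported in $U_{b''}$ and equal to $1$ on $K_{b'}$. For $(f,\vartheta,\phi)$ in an open neighbourhood $\mathcal N\subset E$ of the states of level $b$, Lemma \ref{lem:retract} gives a $\vartheta$-solution $\tilde f$ on $U_{b''}$, and
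\[
 \mathsf r(f,\vartheta,\phi)=\bigl(\tilde f,\ \vartheta,\ \mathrm{pr}(\chi D\tilde f+(1-\chi)\phi)\bigr)
\]
is a state of level $b'$. On states of level $b$, the map $\mathsf r$ is restriction. The same lemma gives a map $\mathsf r'$ from an open neighbourhood $\mathcal N'\subset E'$ of $\Ss_Z(X)$ to $\Ss_Z(U_{c+3})$. We regard its values as states, and so as points of $E$.

Choose a continuous $\psi\colon I\to I$ with $\psi=0$ on $[0,\frac12]$ and $\psi=1$ on $[\frac23,1]$. Define
\[
 \mu(e,e',\tau)=\mathsf r\bigl((1-\psi(\tau))e+\psi(\tau)\mathsf r'(e')\bigr)
\]
on the open set $\mathcal M\subset E\times E'\times I$ where $\tau<\frac12$ or $e'\in\mathcal N'$, and where the argument of $\mathsf r$ lies in $\mathcal N$. For $\tau\ge\frac23$, the state $\mu$ is the restriction of $\mathsf r'(e')$, so it has level $c+2$.

\emph{Step 3: metrizable parameters.} We use the classical approximation by nerves. Let $e\colon P\to E$ be the given family. By Dugundji's theorem \cite{Dugundji}, a continuous map from a closed subset of a metrizable space to a convex subset of a locally convex space extends to the whole space. So the family over $Q$ extends to a map $e'\colon P\to E'$.

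For $p\in Q$ and all $\tau\in I$, the state $\mu(e_p,e'_p,\tau)$ is the restriction of $e_p$. Hence, for $p$ in a neighbourhood of $Q$ and all $\tau$, it is defined and $\epsilon(p)/3$-close to $e_p$. Choose $\tau\colon P\to I$, supported in this neighbourhood and equal to $1$ on $Q$. Put $\iota=(e,e',\tau)\colon P\to\mathcal M$. Our first homotopy is $\mu(e,e',t\tau)$. It is fixed over $Q$ and ends at $\mu\circ\iota$.

For each $p_0\in P$, choose a convex neighbourhood $O\subset\mathcal M$ of $\iota(p_0)$ on which $\mu$ varies by less than $\epsilon(p_0)/6$ and $\tau$ by less than $\frac1{10}$. Choose a neighbourhood of $p_0$ in $\iota^{-1}(O)$ on which $\frac12<\epsilon/\epsilon(p_0)<2$. Take a locally finite open cover of $P$ such that the star of each point lies in one of these neighbourhoods. Let $\mathsf N$ be its nerve and $\kappa\colon P\to\mathsf N$ the map given by a partition of unity.

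For each vertex $v$, pick a point $p_v$ in the corresponding open set. Extend $v\mapsto\iota(p_v)$ and $v\mapsto\epsilon(p_v)/12$ affinely to maps $\iota'\colon\mathsf N\to\mathcal M$ and $\epsilon'\colon\mathsf N\to(0,\infty)$. Let $\mathsf N_0$ be the full subcomplex on the vertices with $\tau(p_v)\ge\frac23$. Our second homotopy is $\mu((1-t)\iota+t\,\iota'\circ\kappa)$. The third is the pullback by $\kappa$ of the homotopy that Step 1 gives for $(\mathsf N,\mathsf N_0)$, $\mu\circ\iota'$ and $\epsilon'$. Each of the three moves the states by less than $\epsilon/3$.

Over the closed set $\{\tau\ge\frac9{10}\}$, the second homotopy consists of states of level $c+2$, and the third is stationary. Concatenate these two. Multiply their time variable by a continuous function $P\to I$ equal to $0$ on $Q$ and to $1$ on $\{\tau\le\frac9{10}\}$. The resulting homotopy is fixed over $Q$ and still ends at a family of level $c+1$. This proves the claim.

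\emph{Step 4: exhaustion.} Apply the claim with $(a,b,c)=(1,b_1,3)$, and then with $(j,j+1,j+2)$ for $j=2,3,\dots$. Use tolerances $\epsilon_1=\epsilon/2$ and $\epsilon_j\le\epsilon_{j-1}/2$. For $j\ge2$, choose the continuous function $\epsilon_j$ so small that every holomorphic map $g$ within $2\epsilon_j(p)$ of the current $f_p$ on $U_j$ has $Dg$ injective on $K_{j-1}$.

Concatenate these homotopies on $[0,1)$. From the $j$-th one on, $\phi^t=Df^t$ on $U_j$. As $t\to1$, the pair $(f^t,\vartheta^t)$ converges in $d_j$, locally uniformly in $p$. The limit is a family in $\Ss_Z(X)$ by the choice of the $\epsilon_j$. Hence the homotopies extend continuously to $t=1$, and the theorem holds with $U'=U_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We abbreviate the spaces in \eqref{eq:maps} to $\Ls,\Is_*,\Is,\Fs$; they are metrizable. We use Theorem \ref{th:parametric} with $K=U=\varnothing$. Taking $P=\Fs$, $Q=\varnothing$ and constant $\vartheta$, we get a map $s\colon\Fs\to\Ss_Z(X)$ with $D\circ s\simeq\Id$. Thus $D\simeq D\circ s\circ D$. Apply the theorem to this homotopy, with $P=\Ss_Z(X)\times I$, $Q=\Ss_Z(X)\times\{0,1\}$, and $\vartheta$ interpolated linearly. It gives $\Id\simeq s\circ D$. So $D\colon\Ss_Z(X)\to\Fs$ is a homotopy equivalence.

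For $Z=\{0\}$, we have $\Ss_Z(X)=\Ls$. If $Z$ consists of all closed forms, then $\Ss_Z(X)\cong\Is\times\Os(X)$. It follows that all the maps \eqref{eq:maps} are homotopy equivalences.

Next take $Z=\{0\}$, $(P,Q)=(\Is,\Is_*)$ and $\phi_\sigma=d\sigma$. Over $Q$, use the Legendrian lifts with $z=0$ at a base point. We get a retraction $R\colon\Is\to\Is_*$ and a homotopy from $d\sigma$ to $d(R\sigma)$ fixed on $\Is_*$. Apply the theorem to this homotopy, with $Z$ the space of all closed forms, $P=\Is\times I$, and $Q=(\Is\times\{0,1\})\cup(\Is_*\times I)$. Over $Q$, use the solutions $(\sigma,0)$ and $(R\sigma,0)$, and again interpolate $\vartheta$ linearly. The result is a homotopy from the identity to $R$ in $\Is$, fixed on $\Is_*$.
\end{proof}

\section{Proper Legendrian embeddings}\label{sec:proper}

We adapt Bishop's construction of proper maps \cite{Bishop}. A holomorphic map $w\colon X\to\C^m$ is \emph{almost proper} if for every compact $K\subset X$ and every $R>0$, there is an open set $\Omega$ with $K\subset\Omega\Subset X$ and $|w|>R$ on $\di\Omega$. The components of its fibres are then compact analytic sets, so the fibres are discrete.

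The first lemma is a symplectic version of a classical fact about linear projections, which goes back to Grauert \cite{Grauert}.

\begin{lemma}\label{lem:discrete}
Let $\sigma\colon X\to\C^{2n}$ be a holomorphic immersion. For almost every $S\in G=\Sp(2n,\C)$, the map $y'\circ S\sigma\colon X\to\C^m$ has discrete fibres.
\end{lemma}

\begin{proof}
Let $\Psi(S,u)=(S,y'(S\sigma(u)))$. The points that are not isolated in their fibres of $\Psi$ form an analytic set $Y\subset G\times X$, and no fibre of $\Psi|_Y$ has an isolated point. Suppose that the image of $Y$ in $G$ has positive measure. Then $Y$ has a regular point near which $Y\to G$ is a submersion and $\Psi|_Y$ has constant rank. We may assume that it lies over $S=\Id$. The rank theorem gives a holomorphic map $c$ and a holomorphic family of nonconstant discs $\gamma_S$ in $X$, for $S$ near $\Id$, such that
\[
 y'(S\sigma(\gamma_S(t)))=c(S).
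\]
Differentiate in $S$ at the identity, and put $\xi=\sigma(\gamma_\Id(t))$. We find that the linear map
\[
 \mathfrak{sp}(2n,\C)\ni A\longmapsto y'(A\xi)-dc(A)\in\C^m
\]
takes values in the image of the singular differential $d(y'\circ\sigma)$ at $\gamma_\Id(t)$. So it is not surjective. The set of all $\xi\in\C^{2n}$ for which this map fails to be surjective is algebraic. It is also bounded, since $A\mapsto A\xi$ is surjective for every unit vector $\xi$. Hence it is finite. But $\sigma\circ\gamma_\Id$ is nonconstant, a contradiction.
\end{proof}

Let $w\colon X\to\C^m$ be holomorphic with discrete fibres. Let $\Rs^1_w\subset\Os_X$ be the sheaf of germs $H$ such that $dH=\sum_i(\di_iH)\,dw_i$ with holomorphic coefficients $\di_iH$. These coefficients are unique, and we write $\nabla H=(\di_1H,\dots,\di_mH)$. Let $\Rs_w$ consist of the germs $H\in\Rs_w^1$ with all $\di_iH\in\Rs_w^1$. This is a sheaf of local algebras containing the holomorphic functions of $w$.

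\begin{lemma}\label{lem:stein}
The ringed space $X_w=(X,\Rs_w)$ is a reduced Stein space.
\end{lemma}

\begin{proof}
Each point has a neighbourhood $U$ on which $w\colon U\to V\subset\C^m$ is a finite map. The map $H\mapsto dH \bmod dw$ is an $\Os_V$-linear map of coherent sheaves $w_*\Os_U\to w_*\Omega^1_{U/V}$. So its kernel $w_*\Rs^1_w$ is coherent. On this kernel, the maps $H\mapsto d(\di_iH)\bmod dw$ are also $\Os_V$-linear. Hence $w_*\Rs_w$ is a coherent $\Os_V$-algebra. Its stalk at $v$ is the product of the local rings $\Rs_{w,u}$ for $u\in U$ with $w(u)=v$.

The natural finite map from $U$ to the analytic spectrum of this algebra (see \cite[Chapter 1]{Fischer}) is therefore a homeomorphism, and it identifies the structure sheaf with $\Rs_w$. So $X_w$ is a reduced complex space. The map $X\to X_w$ is finite, and biholomorphic off the critical set of $w$. It is thus the normalization. By Narasimhan's theorem \cite{Narasimhan}, a reduced complex space with Stein normalization is Stein.
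\end{proof}

For open $U\subset X$, the space $\Rs_w(U)$ is therefore a Fr\'echet space in the compact-open topology. By the closed graph theorem, $\nabla$ is continuous on it. The counting argument in the next proof is an elementary form of Donaldson's estimated transversality \cite{Donaldson}.

\begin{lemma}\label{lem:bishop}
Let $v,w\colon X\to\C^m$ and $\zeta\colon X\to\C$ be holomorphic.
\begin{enumerate}
\item[(a)] If $w$ has discrete fibres, then $v-\nabla H$ is almost proper for a dense set of $H\in\Rs_w(X)$.
\item[(b)] If $w$ is almost proper, then there are $H\in\Rs_w(X)$, arbitrarily close to $0$, such that $(v-\nabla H,w,\zeta+H)$ is proper and injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For fixed $K$ and $R$, the condition in the definition of an almost proper map is open in $H$. By Baire's theorem, it suffices to show that it is dense. We may enlarge $K$ and absorb a given $\nabla H$ into $v$. So we only need to satisfy the condition with $H$ arbitrarily small on $K$.

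Choose a smoothly bounded open set $\Omega\Subset X$ containing the holomorphic hull of $K$ in $X_w$. There are $g_1,\dots,g_s\in\Rs_w(X)$ such that $G=\max|g_j|$ satisfies $G<1$ on $K$ and $G>1$ on $\di\Omega$. Let $\lambda=(\lambda_1,\dots,\lambda_s)$ range over the unit ball in the space of $s$-tuples of complex affine functions on $\C^m$. Put
\[
 H=\sum_{j=1}^s\lambda_j(w)\,g_j^k,\qquad F_\lambda=G^{-k}(v-\nabla H)\ \text{ on }\di\Omega .
\]
As $k\to\infty$, $H\to0$ uniformly on $K$. The constants below are independent of $k$.

For $u\in\di\Omega$, the map $\lambda\mapsto F_\lambda(u)\in\C^m$ is affine. Its linear part has a uniformly bounded right inverse: use an index $j$ with $|g_j(u)|=G(u)$, and functions $\lambda_j$ vanishing at $w(u)$. Hence the set of $\lambda$ with $|F_\lambda(u)|<2\eta$ has volume $O(\eta^{2m})$. Also, $F_\lambda$ has Lipschitz constant at most $Mk^2$, because the functions $g_j/G$ are Lipschitz and bounded by $1$.

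The hypersurface $\di\Omega$ has an $\eta/(Mk^2)$-net with $O((k^2/\eta)^{2m-1})$ points. So $|F_\lambda|\ge\eta$ on all of $\di\Omega$, except for a set of $\lambda$ of volume $O(\eta k^{4m-2})$. Take $\eta=k^{-4m}$. For large $k$, some $\lambda$ then gives $|v-\nabla H|\ge k^{-4m}G^k>R$ on $\di\Omega$.

(b) Let $T$ be a compact set of pairs of distinct points of $X$. The functions $H$ for which our map separates all pairs in $T$ form an open set. We show that this set is dense. Only pairs $(u,u')$ with $w(u)=w(u')$ matter, and they form an analytic set of dimension at most $m$. For $u\ne u'$, the map
\[
 H\longmapsto(\nabla H,H)(u)-(\nabla H,H)(u')\in\C^{m+1}
\]
is surjective: use $H=\lambda(w)g^2$ with $\lambda$ affine, $g(u)=1$ and $g(u')=0$. By compactness, it is surjective on one finite-dimensional subspace for all pairs near $T$. As $m<m+1$, Sard's theorem shows that almost every perturbation of a given $H$ by an element of this subspace separates the pairs in $T$.

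Exhaust $X$ by open sets $\Omega_j\Subset\Omega_{j+1}$ with $|w|>j$ on $\di\Omega_j$. Put
\[
 E_j=\{|w|\le j\}\cap\Omega_j,\qquad E_j'=\{|w|\le j\}\cap(\Omega_{j+1}\setminus\Omega_j).
\]
These are disjoint compact subsets of $E_{j+1}$, both open in $\{|w|\le j\}$. The interiors of the $E_j$ exhaust $X$. The intersection of $\{|w|\le j\}$ with a large holomorphically convex compact set in $X_w$ is holomorphically convex. By the Oka--Weil theorem on $X_w$, there are therefore functions in $\Rs_w(X)$ arbitrarily close to $0$ on $E_j$ and to any given constant on $E_j'$. Choose compact sets $T_j\subset(\mathrm{int}\,E_{j+1})^2$ that exhaust the complement of the diagonal.

Start with $H_{j_0}=0$ for a large $j_0$. Inductively choose $H_j$, close to $H_{j-1}$ on $E_j$, such that $|\zeta+H_j|>j$ on $E_j'$ and the associated map separates the pairs in $T_j$. Both conditions are stable under changes that are small on $E_{j+1}$. If the approximations are close enough, then $H=\lim H_j$ exists, is small on $E_{j_0}$, and satisfies all these conditions. The resulting map is injective. It is proper because $\max(|w|,|\zeta+H|)>j$ on $\Omega_{j+1}\setminus\Omega_j$ for $j>j_0$.
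\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proper}]
By Lemma \ref{lem:discrete}, after composing $f$ with the lift of a linear symplectic map close to the identity, we may assume that $y'$ has discrete fibres. This does not change the path component. For $H\in\Rs_{y'}(X)$ and $t\in I$, the map
\begin{equation}\label{eq:Hmove}
 (x'-t\nabla H,\ x'',\ y,\ z+tH)
\end{equation}
is Legendrian. It is an immersion, since the forms $d(\di_iH)$ are linear combinations of $dy_1,\dots,dy_m$.

By Lemma \ref{lem:bishop}(a), an arbitrarily small deformation \eqref{eq:Hmove} makes $x'$ almost proper. Now pass to the admissible coordinates $(-y,x,z+xy)$, in which the new $y'$ is almost proper. By Lemma \ref{lem:bishop}(b), a second arbitrarily small deformation \eqref{eq:Hmove} makes the immersion proper and injective. Returning to the original coordinates completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:existence}(a)]
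Lemma \ref{lem:discrete}, applied to any immersion of $X$ in a Euclidean space of large even dimension, gives a map $X\to\C^m$ with discrete fibres. Lemma \ref{lem:bishop}(a) then gives an almost proper map $w\colon X\to\C^m$. Choose $H$ by Lemma \ref{lem:bishop}(b) with $v=0$ and $\zeta=0$. The map with components $x'=-\nabla H$, $y'=w$, $x''=y''=0$ and $z=H$ is Legendrian, proper and injective.
\end{proof}

\end{document}
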